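# Localized kernel ridge regression without concentration inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mücke proved that kernel ridge regression keeps the rate $n^{-(2r+1)/(2r+1+\gamma)}$ when it is run separately on the cells of a partition, with or without Nyström subsampling. We give a short, self-contained proof. It rests on one lemma about sums of i.i.d. positive operators, proved by adding one sample point and applying Cauchy–Schwarz. No tail bound is used. The proof gives explicit constants for every sample size and needs only bounded noise variance. It also allows more cells and fewer Nyström points than the original theorems.

## 1. The theorem

### Setting

Let $(X,Y)$ have law $\rho$ on $\mathcal X\times\mathbb R$, with marginal $\nu$ and regression function $f_\rho(x)=\mathbb E[Y\mid X=x]$. Fix a measurable partition $\mathcal X_1,\dots,\mathcal X_m$ with $p_j=\nu(\mathcal X_j)>0$. Write $\nu_j=\nu(\,\cdot\mid\mathcal X_j)$, and let $f_j$ be the restriction of $f_\rho$ to $\mathcal X_j$.

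Cell $j$ carries a separable reproducing kernel Hilbert space $\mathcal H_j$ with measurable kernel $K_j$. Its covariance operator and effective dimension are
$$
T_j=\int K_j(x,\cdot)\otimes K_j(x,\cdot)\,d\nu_j(x),\qquad
\mathcal N_j(\lambda)=\operatorname{tr}\big[(T_j+\lambda)^{-1}T_j\big].
$$

As in [1], the cell counts $n_j$ are fixed, and cell $j$ receives $n_j$ i.i.d. observations from $\rho(\,\cdot\mid X\in\mathcal X_j)$. We assume $n_j\ge n/(2m)$, which includes the choice $n_j=\lfloor n/m\rfloor\ge1$ of [1]. Random counts are treated in Section 5.

For $\lambda>0$, the *localized estimator* $\hat f$ equals, on $\mathcal X_j$, the minimizer $\hat f_j$ of
$$
\frac1{n_j}\sum_{i:\,x_i\in\mathcal X_j}(h(x_i)-y_i)^2+\lambda\|h\|_{\mathcal H_j}^2
\qquad\text{over }h\in\mathcal H_j .
$$
The *localized Nyström estimator* picks $l$ of the $n_j$ inputs in each cell, uniformly without replacement. We call these inputs landmarks. It then minimizes the same functional over the span of their kernel functions.

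We use four hypotheses.

* **(H1)** $K_j(x,x)\le\kappa^2$ for all $j$ and $x\in\mathcal X_j$.
* **(H2)** $\operatorname{Var}(Y\mid X)\le\sigma^2$ almost surely.
* **(H3)** $f_j=T_j^{r_j}g_j$, where $\|g_j\|_{\mathcal H_j}\le R_j$ and $0\le r_j\le\frac12$.
* **(H4)** $m\sum_jp_j\,\mathcal N_j(\lambda)\le Q\lambda^{-\gamma}$, where $0<\gamma\le1$.

These follow from the assumptions of [1]. Hypotheses (H1) and (H3) are its boundedness and source conditions, and (H2) is the second-moment case of its Bernstein noise condition. Its capacity assumption says that $m\sum_jp_j\mathcal N_j(\lambda)\lesssim\mathcal N(T,m\lambda)$ and $\mathcal N(T,\lambda)\lesssim\lambda^{-\gamma}$, where $\mathcal N(T,\cdot)$ is the effective dimension of a global covariance operator. This implies (H4), because effective dimensions decrease in $\lambda$.

**Theorem.** *Let $\lambda>0$, assume (H1)–(H4), and put*
$$
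c=1+\frac{2m(\kappa^2+\lambda)}{n\lambda},\qquad
\tilde c=1+\frac{\kappa^2+\lambda}{l\lambda}.
$$

*(a) The expected excess risk of the localized estimator satisfies*
$$
\mathbb E\|\hat f-f_\rho\|_{L^2(\nu)}^2\;\le\;
c^4\sum_{j=1}^m p_jR_j^2\lambda^{2r_j+1}\;+\;2c^2Q\,\frac{\sigma^2\lambda^{-\gamma}}{n}.
\tag{1}
$$

*(b) For every $1\le l\le\min_jn_j$, the localized Nyström estimator satisfies (1) with $c^4$ replaced by $4\tilde c^{\,6}$.*

### How this contains the four theorems of [1]

Take $R_j=R$, $r=\min_jr_j$, $D=2r+1+\gamma$ and $\lambda\asymp n^{-1/D}$. Then $c$ is bounded when $m\lesssim n\lambda$, and $\tilde c$ is bounded when $l\gtrsim1/\lambda$. Under these conditions both terms of the bound are $O(n^{-(2r+1)/D})$. The conditions are weaker than those of [1]:

| | Required in [1] | Required here |
|---|---|---|
| Number of cells | $m\lesssim n^{2r/D}$ | $m\lesssim n^{(2r+\gamma)/D}$ |
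| Landmarks per cell | $l\gtrsim n^{(1+\gamma)/D}$ | $l\gtrsim n^{1/D}$ |
| Noise | Bernstein moments | bounded variance |

Thus part (a) gives the main theorem, [1, Theorem 1]. Part (b) gives [1, Theorem 4], and its case $m=1$ gives [1, Theorem 3].

The dependence on $R$ and $\sigma$ is also recovered. With the tuning $\lambda=(\sigma^2/(R^2n))^{1/D}\le1$ used in the proof in [1], inequality (1) gives
$$
\mathbb E\|\hat f-f_\rho\|_{L^2(\nu)}^2\le(c^4+2c^2Q)\,R^2\Big(\frac{\sigma^2}{R^2n}\Big)^{\frac{2r+1}{2r+1+\gamma}}.
$$

Finally, [1, Theorem 2] has low smoothness $(r_{\rm lo},R_{\rm lo})$ on a set $E$ of cells and high smoothness $(r_{\rm hi},R_{\rm hi})$ on the others. It assumes
$$
\sum_{j\in E}p_j\lesssim(R_{\rm hi}/R_{\rm lo})^2\lambda^{2(r_{\rm hi}-r_{\rm lo})}.
$$
The sum in (1) is then $\lesssim R_{\rm hi}^2\lambda^{2r_{\rm hi}+1}$, so the same rates hold with $r=r_{\rm hi}$. This gives that theorem, and also its Nyström version, which [1] leaves to the reader.

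## 2. Earlier proofs and what is new

The risk is a weighted sum over cells, so the difficulty lies in bounding the expected risk on one cell. Two kinds of argument are known for this.

**Concentration.** The optimal rates for $m=1$ go back to Caponnetto and De Vito [2]. The proof in [1] imports Bernstein-type bounds for the noise and for a product of empirical and population operators. It handles fractional powers by the Cordes inequality and then integrates the tails.

Lin, Guo and Zhou [3] bound the expected unsquared error by combining a second-order resolvent expansion with a tail bound. Dicker, Foster and Hsu [4] bound the expected squared error under (H2), with a remainder of exponential type in $n\lambda/\kappa^2$. Applied cell by cell, their theorem also yields the rate in (a) when $n\lambda/m\gtrsim\log n$. It rests on an operator Bernstein inequality.

For Nyström subsampling, Rudi, Camoriano and Rosasco [5] obtain the optimal rate with probability $1-\delta$, again by operator concentration. They need $l\gtrsim\mathcal N_\infty(\lambda)\log(\kappa^2/(\lambda\delta))$, where the maximal leverage $\mathcal N_\infty(\lambda)$ is at most $\kappa^2/\lambda$. The Nyström proofs in [1] import their error decomposition and several of their estimates.

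**Exchangeability.** Leave-one-out analyses of kernel methods go back at least to [6, 7]. The simplest analysis of ridge regression that we know is by Mourtada and Rosasco [8]. They use two exchangeability arguments, the Sherman–Morrison formula and operator convexity.

Their bias term is $\lambda\langle f,T(T+\lambda)^{-1}f\rangle$. As they point out, it does not decay faster than $\lambda$, however smooth $f$ is. The theorem of [1] needs $\lambda^{2r+1}$ with $r>0$, so their result does not imply it.

**What is new.** We take the device of adding one exchangeable point from [8]. The new step is to notice that the resulting inequality bounds itself. Exchangeability controls a second inverse moment by a first, and Cauchy–Schwarz controls the first by the square root of the second. One argument then handles both bias and variance, needs neither Sherman–Morrison nor operator convexity, and covers all $0\le r\le\frac12$.

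The same device gives the Nyström bound with $l\gtrsim1/\lambda$ and no logarithm. To our knowledge, this proof and this Nyström bound for $r>0$ are new. Expected inverse moments have also been used in place of concentration in numerical linear algebra [9].

Like the theorems of [1], our bounds hold in expectation. They do not replace the high-probability bounds of [5], which also need fewer landmarks when $\mathcal N_\infty(\lambda)$ is much smaller than $1/\lambda$.

## 3. Proof of part (a)

For a positive operator $A$, write $\|h\|_A^2=\langle h,Ah\rangle$. If $A$ is invertible, completing the square gives
$$
\langle v,A^{-1}v\rangle=\max_h\big(2\langle v,h\rangle-\|h\|_A^2\big).
\tag{2}
$$
In particular, inversion reverses the operator order $\preceq$.

**Lemma.** *Let $Z_1,Z_2,\dots$ be i.i.d. self-adjoint operators on a separable real Hilbert space, with $\lambda I\preceq Z_i\preceq\Lambda I$ and $\lambda>0$. Put*
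$$
L=\mathbb EZ_1,\qquad A_s=Z_1+\dots+Z_s,\qquad c_s=1+\frac{\Lambda}{s\lambda}.
$$
*Then, for every $s\ge1$ and every fixed vector $v$,*
$$
\mathbb E\langle v,A_s^{-1}v\rangle\le\frac{c_s^2}{s}\|v\|_{L^{-1}}^2,
\qquad
\mathbb E\|A_s^{-1}v\|_L^2\le\frac{c_s^4}{s^2}\|v\|_{L^{-1}}^2 .
\tag{3}
$$

*Proof.* Let $u=A_s^{-1}v$, $u'=A_{s+1}^{-1}v$ and $Z=Z_{s+1}$. From $A_su=(A_s+Z)u'$ we get
$$
Z^{1/2}u=\big(I+Z^{1/2}A_s^{-1}Z^{1/2}\big)Z^{1/2}u',
\qquad\text{so}\qquad \|u\|_Z\le c_s\|u'\|_Z .
\tag{4}
$$
The vector $u$ is independent of $Z$, and $u'$ is a symmetric function of $Z_1,\dots,Z_{s+1}$. Hence
$$
\mathbb E\|u\|_L^2=\mathbb E\|u\|_Z^2
\le c_s^2\,\mathbb E\|u'\|_Z^2
=\frac{c_s^2}{s+1}\,\mathbb E\|u'\|_{A_{s+1}}^2
\le\frac{c_s^2}{s}\,\mathbb E\langle v,u\rangle .
\tag{5}
$$
The last step uses $\|u'\|_{A_{s+1}}^2=\langle v,A_{s+1}^{-1}v\rangle\le\langle v,u\rangle$. By Cauchy–Schwarz and (5),
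$$
\big(\mathbb E\langle v,u\rangle\big)^2
\le\|v\|_{L^{-1}}^2\,\mathbb E\|u\|_L^2
\le\frac{c_s^2}{s}\|v\|_{L^{-1}}^2\,\mathbb E\langle v,u\rangle .
$$
Since $0\le\langle v,u\rangle\le\|v\|^2/(s\lambda)$, this gives the first bound in (3). Substituting it into (5) gives the second. ∎

**One cell.** Fix a cell and drop the index $j$, so that $f,K,T,\nu,\mathcal N$ now denote the local objects. Let $s=n_j$ and $K_x=K(x,\cdot)$. Apply the lemma to
$$
Z_i=K_{x_i}\otimes K_{x_i}+\lambda I,\qquad L=T+\lambda I,\qquad\Lambda=\kappa^2+\lambda ,
$$
where $x_{s+1},x_{s+2},\dots$ are further independent draws from $\nu$.

Let $\varepsilon_i=y_i-f(x_i)$. The normal equation $A_s\hat f=\sum_{i\le s}y_iK_{x_i}$ gives
$$
f-\hat f=s\lambda A_s^{-1}f-\sum_{i\le s}\varepsilon_iA_s^{-1}K_{x_i}.
$$
Given the inputs, the $\varepsilon_i$ are independent and centered. The risk is therefore the sum of the expected squared $L^2(\nu)$ norms of these two terms.

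*Bias.* We have $\|h\|_{L^2(\nu)}=\|h\|_T\le\|h\|_L$. By (3) and (H3), the first term contributes at most
$$
c_s^4\,\lambda^2\|f\|_{L^{-1}}^2
\le c_s^4R^2\sup_{t\ge0}\frac{\lambda^2t^{2r}}{t+\lambda}
\le c_s^4R^2\lambda^{2r+1},
\tag{6}
$$
because $t^{2r}\lambda^{1-2r}\le\max(t,\lambda)$.

*Variance.* At a point $x$, the second term has conditional variance at most
$$
\sigma^2\sum_{i\le s}\langle K_{x_i},A_s^{-1}K_x\rangle^2
\le\sigma^2\|A_s^{-1}K_x\|_{A_s}^2
=\sigma^2\langle K_x,A_s^{-1}K_x\rangle .
\tag{7}
$$
Apply (3) with $v=K_x$ and integrate over $x$. Since $\int\|K_x\|_{L^{-1}}^2\,d\nu(x)=\mathcal N(\lambda)$, this term contributes at most $c_s^2\sigma^2\mathcal N(\lambda)/s$.

**Summing over cells.** Restoring the index $j$, we obtain
$$
\mathbb E\|\hat f-f_\rho\|_{L^2(\nu)}^2
=\sum_jp_j\,\mathbb E\|\hat f_j-f_j\|_{L^2(\nu_j)}^2
\le\sum_jp_j\Big(c_{n_j}^4R_j^2\lambda^{2r_j+1}+c_{n_j}^2\frac{\sigma^2\mathcal N_j(\lambda)}{n_j}\Big).
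$$
Now $1/n_j\le2m/n$, so $c_{n_j}\le c$, and (H4) gives (1). ∎

This completes the proof of the main theorem of [1].

## 4. Proof of part (b)

We again work in one cell, with the notation of Section 3. The landmark indices are independent of the i.i.d. data, so we may take the landmarks to be $x_1,\dots,x_l$.

Let $V=\operatorname{span}\{K_{x_1},\dots,K_{x_l}\}$, and let $J:V\to\mathcal H$ be the inclusion. As in [5], we replace $A_t^{-1}$ by
$$
G_t=J(J^*A_tJ)^{-1}J^*,\qquad t\in\{s,s+1\}.
$$
This operator is self-adjoint, has range $V$ and vanishes on $V^\perp$. Moreover,
$$
G_tA_th=h\ \ (h\in V),\qquad
v-A_tG_tv\perp V\ \ (v\in\mathcal H),\qquad
0\preceq G_t\preceq A_t^{-1}.
\tag{8}
$$
The first two properties follow from the definition. The third holds because $\langle v,G_tv\rangle$ is the maximum in (2) restricted to $h\in V$. The first property also gives $G_tA_tG_t=G_t$.

The Nyström estimator is $\hat f=G_s\sum_{i\le s}y_iK_{x_i}$. Thus
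$$
f-\hat f=e_s-\sum_{i\le s}\varepsilon_iG_sK_{x_i},
\qquad\text{where}\quad e_t=f-G_t(A_tf-s\lambda f).
$$
The variance bound is unchanged: (7) holds with $G_s$ in place of $A_s^{-1}$, and $G_s\preceq A_s^{-1}$. Since $c_l=\tilde c$, it remains to prove
$$
\mathbb E\|e_s\|_L^2\le4c_l^6\,\lambda^2\|f\|_{L^{-1}}^2 .
\tag{9}
$$

**Step 1: add one point.** Both $e_s$ and $e_{s+1}$ lie in $f+V$, and $A_te_t-s\lambda f\perp V$ by (8). Subtracting, with $Z=Z_{s+1}$, gives
$$
A_s(e_s-e_{s+1})-Ze_{s+1}\perp V .
$$
Applying $G_s$ yields $e_s=(I+G_sZ)e_{s+1}$. As in (4), it follows that $\|e_s\|_Z\le c_s\|e_{s+1}\|_Z$.

Put $k=s+1-l\ge1$ and $B=Z_{l+1}+\dots+Z_{s+1}$. The vector $e_s$ is independent of $Z$, and $e_{s+1}$ is symmetric in the $k$ points $x_{l+1},\dots,x_{s+1}$. As in (5),
$$
\mathbb E\|e_s\|_L^2\le\frac{c_s^2}{k}\,\mathbb E\|e_{s+1}\|_B^2 .
\tag{10}
$$

**Step 2: compare with ridge regression on the landmarks.** Write $G=G_{s+1}$ and $A=A_{s+1}=A_l+B$. Let $w=l\lambda A_l^{-1}f$, which is the error of noiseless ridge regression on the landmarks alone.

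The vector $f-w=(A_l-l\lambda I)A_l^{-1}f$ lies in $V$, so $(I-GA)f=(I-GA)w$ by (8). Since $Aw=l\lambda f+Bw$, we obtain
$$
e_{s+1}=(I-GB)w+(s-l)\lambda\,Gf .
$$
From $0\preceq G\preceq A^{-1}\preceq B^{-1}$ we see that $I-B^{1/2}GB^{1/2}$ is a contraction. Hence $\|(I-GB)w\|_B\le\|w\|_B$. Also,
$$
\|Gf\|_B^2\le\|Gf\|_A^2=\langle f,Gf\rangle\le\langle f,A^{-1}f\rangle .
$$
The operator $B$ is independent of $w$ and has mean $kL$. The lemma, applied at sample sizes $l$ and $s+1$, now gives
$$
\begin{aligned}
\mathbb E\|e_{s+1}\|_B^2
&\le2k\,\mathbb E\|w\|_L^2+2(s-l)^2\lambda^2\,\mathbb E\langle f,A^{-1}f\rangle\\
&\le2\Big(kc_l^4+\frac{(s-l)^2}{s+1}\,c_{s+1}^2\Big)\lambda^2\|f\|_{L^{-1}}^2\\
&\le4k\,c_l^4\,\lambda^2\|f\|_{L^{-1}}^2 .
\end{aligned}
$$
Together with (10) and $c_s\le c_l$, this proves (9). Bounding $\lambda^2\|f\|_{L^{-1}}^2$ as in (6) and summing over cells proves part (b). ∎

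## 5. Two complements

Neither remark is needed for the theorem.

**The number of landmarks has the optimal order under (H1)–(H4).** Take $m=1$, $\mathcal X=\{0,1\}$, $K(x,x')=xx'$ and $\nu(\{1\})=q=1/(2l)$. Let $Y=f_\rho(X)$ with $f_\rho(x)=Rq^rx$. Then $T=q$, and (H1)–(H4) hold with $\kappa=Q=1$.

With probability $(1-q)^l\ge\frac12$, every landmark equals $0$, and then $\hat f=0$. The risk is therefore at least $\frac12R^2(2l)^{-(2r+1)}$. So a bound of order $n^{-(2r+1)/D}$ that is uniform over the hypotheses forces $l\gtrsim n^{1/D}$.

**The cell counts need not be fixed.** Suppose the $n$ observations are i.i.d. from $\rho$ and $p_j\ge a/m$ for some $a>0$. Set $\hat f_j=0$ on empty cells. Then (1) holds up to a factor depending only on $a$.

To see this, condition on the counts. The one-cell bound of Section 3 remains true when $1/s$ is replaced everywhere by $2/(s+1)$. In that form it also holds for $s=0$, because $\|f\|_T^2\le\Lambda^2\|f\|_{L^{-1}}^2$. The bound is now a polynomial of degree at most four in $1/(n_j+1)$, with nonnegative coefficients. For binomial $n_j$ and $1\le d\le4$,
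$$
\mathbb E\,(n_j+1)^{-d}
\le d!\;\mathbb E\prod_{i=1}^d\frac1{n_j+i}
\le\frac{d!}{(np_j)^d}
\le d!\Big(\frac{m}{an}\Big)^d .
$$
The middle inequality follows from the identity $\binom nk\prod_{i\le d}\frac{n+i}{k+i}=\binom{n+d}{k+d}$ and the binomial theorem. Taking expectations and summing over cells proves the claim.

## References

1. N. Mücke. Reducing training time by efficient localized kernel regression. AISTATS 2019. arXiv:1707.03220.
2. A. Caponnetto and E. De Vito. Optimal rates for the regularized least-squares algorithm. *Foundations of Computational Mathematics* 7 (2007), 331–368.
3. S.-B. Lin, X. Guo and D.-X. Zhou. Distributed learning with regularized least squares. *Journal of Machine Learning Research* 18 (2017). arXiv:1608.03339.
4. L. H. Dicker, D. P. Foster and D. Hsu. Kernel ridge vs. principal component regression: minimax bounds and the qualification of regularization operators. *Electronic Journal of Statistics* 11 (2017), 1022–1047.
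5. A. Rudi, R. Camoriano and L. Rosasco. Less is more: Nyström computational regularization. NIPS 2015. arXiv:1507.04717.
6. O. Bousquet and A. Elisseeff. Stability and generalization. *Journal of Machine Learning Research* 2 (2002), 499–526.
7. T. Zhang. Leave-one-out bounds for kernel methods. *Neural Computation* 15 (2003), 1397–1437.
8. J. Mourtada and L. Rosasco. An elementary analysis of ridge regression with random design. *Comptes Rendus Mathématique* 360 (2022), 1055–1063. arXiv:2203.08564.
9. M. B. Cohen, R. Kyng, J. W. Pachocki, R. Peng and A. Rao. Preconditioning in expectation. 2014. arXiv:1401.6236.
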